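\documentclass[twocolumn,a4paper]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Sizing the Einstein-Podolsky-Rosen link: no bounded message explains
one photon pair in a chain of filters.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Local hidden variables and two classical bits reproduce any pair of single
measurements on two entangled qubits. We show that this fails if one photon
passes a chain of filters whose settings are revealed one after the other.
No message of bounded length, sent before the chain begins, then reproduces
the statistics of any entangled pure state. An accuracy $\epsilon$ costs
$\log_2\log_2(1/\epsilon)+O(1)$ bits, while an exact model needs fewer than
14 bits on average. For every family of settings in the other arm we
determine the worst-case cost of an exact model up to an additive constant.
It is finite for linear polarizers and infinite for the full Poincar\'e
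sphere.
\end{abstract}\pacs{03.65.Ud}

\maketitle

The argument of Einstein, Podolsky, and Rosen (EPR) \cite{EPR} leaves us with
the question of what connects two distant measurements on an entangled pair,
such as the photons in Aspect's experiments \cite{aspect82}. Hofer
\cite{hofer} proposed that a phase fixed at the source is enough. He modeled
each polarizer as a rotator followed by a filter, and extended the proposal to
several rotators in each arm. This cannot be maintained as a local model. Its
coincidence law $\cos^2(\varphi_1-\varphi_2-\Delta)$ is postulated as a
function of both settings and is not generated by separate responses in the
two arms, and by Bell's theorem no such responses exist \cite{bell64,CHSH}.
A correct version must contain a link between the arms. Here we construct such
a model for arbitrary chains of optical elements, and prove that its link is
as small as possible, up to a constant number of bits.

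The usual measure of the link is the length of a classical message
\cite{maudlin,BCT,steiner}. If each photon is measured once, it is very
short. One bit reproduces projective measurements on the singlet \cite{TB},
and one trit does so for any two-qubit state \cite{RQ}. Two bits cover all
generalized measurements on two qubits, and also the transmission of a qubit
\cite{RTQ}. De Gois, Santos, and Vieira recently proved that bounded messages
still suffice for qutrits and first fail in dimension four \cite{GSV}, where
the average length remains finite \cite{CSB}. For a transmitted qubit,
bounded messages are known to fail if the receiver measures it jointly with a
second, unknown qubit \cite{naik}. Measurement sequences are known to be
costly for a simulator with limited memory, or with limited communication
between successive steps \cite{TC,brierley}. We use a single pair of qubits
and no further quantum input, and we place no limit on memory.

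The setup is the following. The source emits
\begin{equation}
|\Psi\rangle=\sqrt{1-p}\,|00\rangle+\sqrt{p}\,|11\rangle,
\qquad 0<p\le \tfrac12 .
\end{equation}
Alice chooses a projective measurement from a given family. Each of her
outcomes has probability at least $p$ and leaves Bob's photon in a pure state.
Let $X$ be the set of these states. If all her settings are allowed, $X$ is
the whole Poincar\'e sphere. Bob's photon passes a finite chain of quantum
instruments, each with finitely many outcomes. Examples are rotators,
polarizers, and partial polarizers, which we call filters.

In a classical model both arms hold a random variable $\lambda$, which is
unrestricted but independent of the settings. Alice produces her outcome and
sends one of $D$ messages. Bob then receives his settings one at a time.
His $j$th outcome may depend on $\lambda$, on the message and on his whole
past, but not on later settings. This is the time ordering of Ref.\
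\cite{gallego}. The model has error $\epsilon$ if, for every setting of Alice
and every chain, the distribution of all outcomes is within total variation
distance $\epsilon$ of the quantum one. We write $D_\epsilon$ for the least
possible $D$, so that the cost in bits is $\log_2D_\epsilon$.

We identify pure states with unit Bloch vectors and use the distance
\begin{equation}
d(v,v')=\tfrac12|v-v'|=\sqrt{1-|\langle v|v'\rangle|^2}.
\end{equation}
Areas are normalized so that the sphere has area one. A cap of radius
$r\le1$ then has area $r^2$. The cost is governed by
\begin{equation}
S(X)=\int \log_2\frac{2}{d(v,X)}\,{\rm d}v\ \in[1,\infty].
\end{equation}
Our main result is that, {\it for every entangled state $\Psi$ and every
family of settings,}
\begin{equation}\label{main}
10^{-6}\,p\,S(X)\ \le\ D_0\ \le\ 10^{4}\,S(X).
\end{equation}
{\it If all settings are allowed, then $D_0=\infty$, and for
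$0<\epsilon\le2^{-7}$}
\begin{equation}\label{approx}
10^{-6}\,p\Bigl(\log_2\frac1\epsilon-7\Bigr)\le D_\epsilon
\le 3000\log_2\frac1\epsilon .
\end{equation}
{\it With messages of variable length there is an exact model which uses fewer
than $14$ bits on average.} The same statements hold, with $p$ replaced by
$1$, if Alice is given a state from an arbitrary nonempty set $X$ and has to
replace its transmission by a classical message.

Two elementary estimates will be used throughout. Put $\delta_k=2^{-k}$, and
let $a_k$ be the area of the set $\{v:d(v,X)<\delta_k\}$. If
$x=\log_2[1/d(v,X)]>0$, the point $v$ belongs to $\lceil x\rceil$ of these
sets with $k\ge0$. Since $(1+x)/2\le\lceil x\rceil\le1+x$,
\begin{equation}\label{areas}
\tfrac12S(X)\le\sum_{k\ge0}a_k\le S(X).
\end{equation}
Next, call a set $\delta$-separated if its points have mutual distances at
least $\delta$. The open caps of radius $\delta/2$ around its points are
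disjoint, so a $\delta_k$-separated set has at most $4^{k+1}$ points.

We begin with the model. Alice draws her outcome from the quantum marginal and
computes Bob's conditional state $v$, as in Ref.\ \cite{CGM}. She will then
describe $v$ at a random resolution $\delta_k$. Obtaining exact statistics
from a telescoping sum over resolutions is the method of Castellano,
Sekatski, and Brunner \cite{CSB}. We need two additions to it. Bob's response
must be built step by step in time, and resolution $\delta_k$ must be used
with a probability of order $\delta_k^2$ rather than $\delta_k$.

For $k\ge5$ fix a maximal $\delta_k$-separated set $Z_k$ on the sphere. Every
unit vector ${\bf n}$ is within $\delta_k$ of some $z'\in Z_k$, which means
that ${\bf n}\cdot z'\ge1-2\delta_k^2$. The convex hull of $Z_k$ therefore
contains the ball of radius $1-2\delta_k^2$. For a unit vector $z$, let
$\kappa z$ be the point where the ray through $z$ leaves this hull, and write
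it as a convex combination of the vertices of a face:
\begin{equation}\label{round}
\sum_{z'\in Z_k}T_k(z,z')\,z'=\kappa z,\qquad 1-2\delta_k^2\le\kappa\le1 .
\end{equation}
The face lies in a plane ${\bf n}\cdot x=c$ with $c\ge1-2\delta_k^2$, and
${\bf n}\cdot z=c/\kappa\ge c$. Thus $z$ and the vertices are all within
$\delta_k$ of ${\bf n}$. The probabilities $T_k(z,\cdot)$ therefore describe
a random rounding which moves $z$ by at most $2\delta_k$. We abbreviate
$(T_kg)(z)=\sum_{z'}T_k(z,z')g(z')$.

For a positive semidefinite $2\times2$ matrix $E$ define
\begin{equation}
\Phi_k(z,E)=\max\bigl\{0,\ \langle z|E|z\rangle-100\,\delta_k^2\,
{\rm tr}E\bigr\}.
\end{equation}
This function has two properties:
\begin{eqnarray}
\Phi_k\Bigl(z,\sum_bE_b\Bigr)&\le&\sum_b\Phi_k(z,E_b),\label{sub}\\
\bigl(T_k\Phi_k(\cdot,E)\bigr)(z)&\le&\Phi_{k+1}(z,E).\label{mono}
\end{eqnarray}
The first is the subadditivity of the positive part. For the second we may
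take ${\rm tr}E=1$. Write $e(z)=\langle z|E|z\rangle$ and $\delta=\delta_k$.
By the spectral decomposition, $e(z)$ is a convex combination of the squared
distances from $z$ to two fixed states. Hence
$|\sqrt{e(z)}-\sqrt{e(z')}|\le d(z,z')$. If $\sqrt{e(z)}\le8\delta$, every
rounded point has $e(z')\le100\delta^2$, and the left side of
Eq.\ (\ref{mono}) vanishes. Otherwise every rounded point has
$e(z')>36\delta^2$, and so $\Phi_k(z',E)\le e(z')-36\delta^2$. Since
$e-\frac12$ is linear in the Bloch vector, Eq.\ (\ref{round}) gives
\begin{equation}
(T_ke)(z)=e(z)+(1-\kappa)\bigl[\tfrac12-e(z)\bigr]\le e(z)+\delta^2 .
\end{equation}
The left side of Eq.\ (\ref{mono}) is then at most $e(z)-35\delta^2$. This is
less than $e(z)-100\delta_{k+1}^2$, as required.

Alice's message is chosen as follows. Put
\begin{equation}
W_k=\Phi_k(z,I)=1-200\cdot4^{-k},
\end{equation}
and let $w_5=W_5$ and $w_k=W_k-W_{k-1}=600\cdot4^{-k}$ for $k\ge6$. These
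weights sum to one. Round $v$ successively with $T_K,T_{K-1},\dots,T_k$, and
let $K\to\infty$. The sets $Z_k$ are finite, so along a diagonal subsequence
the resulting distributions converge for all $k$. The limits $f_k(v,\cdot)$
are supported within $4\delta_k$ of $v$ and satisfy
\begin{equation}\label{consistent}
\sum_{z\in Z_{k+1}}f_{k+1}(v,z)\,T_k(z,z')=f_k(v,z').
\end{equation}
Alice sends the label $(k,z)$ with probability $w_kf_k(v,z)$.

To define Bob's response, let $h$ denote his history of settings and outcomes,
and let $E_h$ be its effect on the incoming photon. The quantum probability of
these outcomes is $\langle v|E_h|v\rangle$. The empty history has
$E_\emptyset=I$. Whatever the next setting is, its outcomes $b$ satisfy
$\sum_bE_{hb}=E_h$. For $k\ge5$ and $z\in Z_k$, Bob maintains numbers
$M_k(z,h)$, starting from $M_k(z,\emptyset)=W_k$, such that
\begin{eqnarray}
&&(T_{k-1}M_{k-1})(z,h)\le M_k(z,h)\le\Phi_k(z,E_h),\qquad\label{sandwich}\\
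&&\sum_bM_k(z,hb)=M_k(z,h).\label{conserve}
\end{eqnarray}
For $k=5$ the leftmost term is read as zero. Equation (\ref{sandwich}) holds
for the empty history. When a new setting arrives, Bob updates the numbers in
order of increasing $k$. Suppose that level $k-1$ has been updated, and put
\begin{equation}
l_b=(T_{k-1}M_{k-1})(z,hb),\qquad u_b=\Phi_k(z,E_{hb}).
\end{equation}
Then $0\le l_b\le u_b$ by Eqs.\ (\ref{sandwich}) and (\ref{mono}).
Equation (\ref{conserve}) at level $k-1$, Eq.\ (\ref{sandwich}) for $h$, and
Eq.\ (\ref{sub}) give
\begin{equation}
\sum_bl_b\le M_k(z,h)\le\sum_bu_b .
\end{equation}
So there is a $t\in[0,1]$ for which $M_k(z,hb)=(1-t)l_b+tu_b$ satisfies both
requirements. No later setting enters this update.

The differences $\mu_k=M_k-T_{k-1}M_{k-1}$ are nonnegative, obey
Eq.\ (\ref{conserve}), and start from $\mu_k(z,\emptyset)=w_k$. With the label
$(k,z)$, Bob announces $b$ with probability $\mu_k(z,hb)/\mu_k(z,h)$. He thus
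produces the outcomes in $h$ with probability $\mu_k(z,h)/w_k$. By
Eq.\ (\ref{consistent}) the average over labels telescopes:
\begin{eqnarray}
P(h|v)&=&\sum_{k,z}f_k(v,z)\,\mu_k(z,h)\nonumber\\
&=&\lim_{K\to\infty}\sum_zf_K(v,z)\,M_K(z,h)\nonumber\\
&\le&\lim_{K\to\infty}\sum_zf_K(v,z)\langle z|E_h|z\rangle
=\langle v|E_h|v\rangle.\qquad
\end{eqnarray}
Both sides sum to one over the outcomes of a given chain, so equality holds
for every $h$. The model is exact, also for adaptively chosen settings. The
level $k$ can be sent in unary with $k-4$ bits, and $z$ with $2k+2$ bits. The
mean level is $5+\frac43\cdot200\cdot4^{-5}<5.27$, so the mean length is below
$3\cdot5.27-2<14$ bits.

Shared randomness turns this into a model with a finite alphabet whenever
$S(X)<\infty$. We use rejection sampling, in the manner of Ref.\
\cite{steiner}. At level $k\ge6$ only points within $4\delta_k$ of $X$ occur.
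The disjoint caps of radius $\delta_k/2$ around them lie within
$\delta_{k-3}$ of $X$, so there are at most $4^{k+1}a_{k-3}$ such points. The
sum $A$ of $w_k$ over all these labels therefore obeys
\begin{equation}
A\le2400\sum_{k\ge6}a_{k-3}\le2400\,S(X).
\end{equation}
Let $\lambda$ contain a list of $L=\lceil2A\rceil$ independent labels, in
which $(k,z)$ is drawn with probability $w_k/A$. Alice accepts each entry with
probability $f_k(v,z)$. An entry is then accepted with overall probability
$\tau/A$, where $\tau=\sum_{k\ge6}w_k<1/5$. The first accepted entry has the
distribution $w_kf_k(v,z)/\tau$, and it exists with probability
\begin{equation}
q=1-(1-\tau/A)^L\ge1-e^{-2\tau}\ge\tau .
\end{equation}
If it exists, she sends its position with probability $\tau/q$. In all other
cases she sends a point of $Z_5$ drawn from $f_5(v,\cdot)$. The label which
Bob recovers has exactly the required distribution, and
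$D\le4^6+L\le10^4S(X)$. This is the upper bound in Eq.\ (\ref{main}).

For an approximate model on the whole sphere we move the weight of all levels
above some $K\ge5$ to level $5$. The error is at most $200\cdot4^{-K}$. The
list now needs only the levels $6,\dots,K$, so that $A\le2400(K-5)$. The least
$K$ with error at most $\epsilon$ has $K-5\le\frac12\log_2(1/\epsilon)$. Hence
$D\le4096+2400\log_2(1/\epsilon)$, which gives the upper bound in
Eq.\ (\ref{approx}).

We now derive a Bell-type inequality which shows that no model can do
substantially better. Its tool is the exclusion of states by a measurement
\cite{CFS}, which was used for communication bounds in Refs.\ \cite{HB,GSV}.
The new element is that a photon which passes one chain of filters could have
been subjected to a different exclusion test after each of them. A model which
cannot foresee the settings must be prepared for all these tests at once.

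Choose nested sets $X_0\subseteq X_1\subseteq\dots$, where $X_k$ is a maximal
$\delta_k$-separated subset of $X$, and let $N_k=|X_k|$. Fix $K$ and put
$Y=X_K$, $N=N_K$. If $v$ first appears in $X_k$, assign to it the radius
$r_v=\delta_k$. Distinct states of $Y$ then satisfy
\begin{equation}\label{sep}
d(v,v')\ge\min(r_v,r_{v'}).
\end{equation}
With $N_{-1}=0$ we also have
\begin{equation}\label{radii}
\sum_{v\in Y}r_v^2=\sum_{k=0}^K(N_k-N_{k-1})4^{-k}
\ge\frac34\sum_{k=0}^KN_k4^{-k}.
\end{equation}

Consider any model with $D$ messages and error $\epsilon$. We include all
private randomness in $\lambda$, so that the responses are deterministic. For
each $v\in Y$ select a setting and an outcome of Alice which leave Bob's
photon in $v$. Given $\lambda$, let $C_m$ be the set of those $v\in Y$ for
which Alice, at the selected setting, gives the selected outcome and sends
$m$. (For a transmitted qubit, $C_m$ is simply the set of states for which she
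sends $m$.) Bob behaves in the same way for all states in $C_m$.

Call $v\in C_m$ {\it isolated} if there are no $v',v''\in C_m$ with
\begin{equation}\label{pair}
r_v\le d(v,v')\le\tfrac12\,d(v,v'').
\end{equation}
{\it Each $C_m$ contains at most $81$ isolated states.} Indeed, let the set of
its isolated states have diameter $\rho>0$, and suppose that two of them,
$v$ and $v'$, are at distance at most $\rho/4$. By Eq.\ (\ref{sep}) we can
name them so that $d(v,v')\ge r_v$. Some isolated $v''$ has
$d(v,v'')\ge\rho/2$, and then Eq.\ (\ref{pair}) holds, a contradiction. The
caps of radius $\rho/8$ around the isolated states are therefore disjoint.
They lie in one cap of radius $9\rho/8$, and comparing areas gives the claim.

Next we construct, for a fixed $v\in Y$, a chain which forces $v$ to be
isolated. Write $r=r_v$, and choose a basis in which $v$ is the vector
$(1,0)$. Any other state is proportional to $(u,1)$ with a complex number $u$.
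If its distance from $v$ is $d$, then $|u|=\sqrt{d^{-2}-1}\le1/d$. In the
$u$-plane draw the circles which correspond to $d=2^jr$, for all $j\ge1$ with
$2^jr\le1$. Their radii are at most $2^{-j}/r$. Let $\zeta(s)$ be the path,
parametrized by arc length, which starts at $0$, runs outward along the real
axis, and goes once around each circle as it reaches it. Its length is at most
$(\frac12+2\pi)/r<7/r$. Define positive definite effects $E(s)$ by their
values on $\psi=(\alpha,\beta)$:
\begin{equation}\label{effect}
\langle\psi|E(s)|\psi\rangle=r^2e^{-rs}
\Bigl(|\alpha-\zeta(s)\beta|^2+\frac{|\beta|^2}{r^2}\Bigr).
\end{equation}
The derivative of the bracket is at most $2|\alpha-\zeta\beta||\beta|$, which
is at most $r$ times the bracket. Hence $E(s)$ is nonincreasing in the
operator order. Moreover, along the whole path,
\begin{equation}\label{survive}
E(s)\le E(0)\le I,\qquad\langle v|E(s)|v\rangle\ge e^{-7}r^2 .
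\end{equation}

Now let $v',v''\in Y$ satisfy Eq.\ (\ref{pair}), and let $u',u''$ be their
coordinates. Some $j\ge1$ has $d(v,v')<2^jr\le d(v,v'')$. The segment from
$u'$ to $u''$ therefore meets the path, say at $\zeta(s)=tu'+(1-t)u''$ with
$0\le t\le1$. At this point the bracket in Eq.\ (\ref{effect}) equals
\begin{eqnarray}
&&t\,|\alpha-u'\beta|^2+(1-t)\,|\alpha-u''\beta|^2\nonumber\\
&&\qquad+\bigl[r^{-2}-t(1-t)|u'-u''|^2\bigr]\,|\beta|^2 .
\end{eqnarray}
The last coefficient is nonnegative, because $|u'|,|u''|\le1/r$. The three
terms vanish on $v'$, $v''$ and $v$, respectively. We have thus found a
decomposition
\begin{equation}\label{exclude}
E(s)=G_v+G_{v'}+G_{v''},\quad G_x\ge0,\quad\langle x|G_x|x\rangle=0 .
\end{equation}

Mark one such point on the path for each pair $v',v''$. There are at most
$N^2/2$ marks. Let $E_0=I$ and $E_1=E(0)$, and let $E_2,\dots,E_J$ be the
effects at the marks, in order. The operators
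\begin{equation}
F_i=E_i^{1/2}E_{i-1}^{-1/2},\qquad i=1,\dots,J,
\end{equation}
satisfy $F_i^\dagger F_i\le I$. Each of them is therefore the Kraus operator
for passing a filter, and $F_i\cdots F_1=E_i^{1/2}$. If the $i$th filter
belongs to the pair $v',v''$, Bob may follow it, instead of continuing the
chain, with the three-outcome test $E_i^{-1/2}G_xE_i^{-1/2}$, where
$x\in\{v,v',v''\}$. By Eq.\ (\ref{exclude}), a photon which enters in the
state $x$ never passes the first $i$ filters and then gives the outcome $x$.

Consider the values of $\lambda$ for which $v$ belongs to some $C_m$ and Bob,
given $m$, passes all $J$ filters. By Eq.\ (\ref{survive}) they have
probability at least $pe^{-7}r_v^2-\epsilon$. Suppose that for such a
$\lambda$ the state $v$ is not isolated, so that $C_m$ contains a pair
$v',v''$ obeying Eq.\ (\ref{pair}). Bob's first $i$ outcomes do not depend on
the later settings. He therefore also passes the first $i$ filters when the
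test for this pair comes next, and the test returns some $x\in\{v,v',v''\}$.
But $x\in C_m$. For this $\lambda$, the run with Alice's setting for $x$ and
with this test thus produces an event of quantum probability zero. In the
model each such event has probability at most $\epsilon$, and there are three
of them for each pair. It follows that
\begin{equation}
\Pr(v\text{ is isolated in some }C_m)\ge pe^{-7}r_v^2-2\epsilon N^2 .
\end{equation}
For every $\lambda$ there are at most $81D$ isolated states altogether.
Summing over $v$ yields the inequality
\begin{equation}\label{bell}
81\,D\ \ge\ p\,e^{-7}\sum_{v\in Y}r_v^2-2\epsilon N^3 .
\end{equation}
It involves only finitely many settings and finitely many finite chains.

Both lower bounds follow from it. By maximality of $X_k$, the caps of radius
$2\delta_k$ around its points cover $\{v:d(v,X)<\delta_k\}$, so that
$N_k4^{-k}\ge a_k/4$. Setting $\epsilon=0$, letting $K\to\infty$ and using
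Eqs.\ (\ref{radii}) and (\ref{areas}), we obtain
\begin{equation}
D\ge\frac{p\,S(X)}{864\,e^{7}}\ge10^{-6}\,p\,S(X).
\end{equation}
If $X$ is the whole sphere, the caps of radius $\delta_k$ already cover it.
Then $4^k\le N_k\le4^{k+1}$, and
\begin{equation}
81\,D\ge\tfrac34\,p\,e^{-7}(K+1)-2^{6K+7}\epsilon .
\end{equation}
We take the largest $K$ with $2^{6K+7}\epsilon\le1$, so that
$6(K+1)>\log_2(1/\epsilon)-7$. Since $82D\ge81D+1$ and $656\,e^7<10^6$, this
gives the lower bound in Eq.\ (\ref{approx}), and completes the proof. If the
size of the alphabet is allowed to depend on $\lambda$, the same argument
bounds its mean.

The criterion $S(X)<\infty$ separates two cases which are usually treated
alike. With linear polarizers in Alice's arm, as in Ref.\ \cite{aspect82}, the
set $X$ is a great circle. The points within $r$ of it have area at most $2r$,
so $S(X)\le1+2/\ln2<4$. A bounded message then accounts for every chain in
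Bob's arm. Once elliptical settings fill any patch of the sphere,
$S(X)=\infty$, and no bounded message does. For $n$ settings the points within
$r$ of $X$ have area at most $2nr^2$, so $S(X)\le\frac12\log_2n+O(1)$.
Settings which prepare the states of a maximal $\delta_K$-separated set have
$n\le4^{K+1}$ and $S(X)\ge K+1$. For a fixed state $\Psi$, the hardest family
of $n$ settings therefore costs $\log_2\log_2n+O(1)$ bits.

Returning to the EPR problem, we see that the small size of the link found in
Refs.\ \cite{TB,RQ,RTQ} depends on measuring each photon only once. If Bob
knew his whole chain in advance, it would amount to a single generalized
measurement, and two bits would suffice \cite{RTQ}. The divergence arises
solely because an outcome has to be announced before the next setting is
known. It then occurs already for qubits, whereas single measurements require
dimension four \cite{GSV}. It is related in spirit to the observation that
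state update restricts hidden-variable models more strongly than single
measurements do, which was made for dimension three and higher in Ref.\
\cite{RLE}.

Finally, the limits of the result should be stated. The constants have not
been optimized, and the chains are far too long and lossy to suggest an
experiment. The lower bounds assume that the communication is complete before
Bob's chain begins. Whether a bounded total number of bits suffices when he
may request them during the chain remains open.

\end{document}
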